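# The exact approximation threshold for clearing financial networks with credit default swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čertík proved that weak approximate clearing in financial networks with credit default swaps is PPAD-complete for errors below 0.25299… and solvable in polynomial time for errors above 0.28336…. We close this gap. There is an explicit algebraic number $E^*=0.27124\ldots$ such that the problem is PPAD-complete for every positive rational error below $E^*$, and solvable in polynomial time for every rational error above $E^*$. On writer-solvent networks, the same algorithm lowers the best known error from 0.17157… to 0.16071….

## 1. Introduction

### The problem

We use the model and terminology of [1]. A *network* consists of finitely many banks, with nonnegative rational external assets $e_i$, debts $c_{ij}$ and credit default swaps (CDSs). A CDS has a *writer* $i$, a *holder* $j$ and a *reference* $k$, which are three distinct banks, and a rational notional $c_{ij}^k\ge0$.

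For a vector $r\in[0,1]^n$ of recovery rates, bank $i$ owes bank $j$ the amount $\ell_{ij}(r)=c_{ij}+\sum_k c_{ij}^k(1-r_k)$. The clearing map is

$$\Phi_i(r)=\min\Bigl(1,\ \frac{e_i+\sum_j r_j\,\ell_{ji}(r)}{\sum_j\ell_{ij}(r)}\Bigr),\tag{1}$$

with $\Phi_i(r)=1$ if the denominator is zero. Let $T$ be the set of *ex-ante solvent* banks, those with $e_i>\sum_j\ell_{ij}(0)$. For $i\in T$ we have $\Phi_i\equiv1$.

- The problem **(W)-$\varepsilon$** asks for $r$ with $|r_i-\Phi_i(r)|\le\varepsilon$ for all $i$.
- The problem **(I)-$\varepsilon$** asks in addition that $r_i=1$ for all $i\in T$.

A network is *non-degenerate* if every bank has positive external assets or owes a positive debt. It is *writer-solvent* if every CDS writer lies in $T$.

### Previous results

Networks with debts only can be cleared in polynomial time (Eisenberg and Noe [4]). With CDSs, Schuldenzucker, Seuken and Battiston [7] proved that approximate clearing is PPAD-complete for a small constant error. Ioannidis, de Keijzer and Ventre [5] gave an explicit constant for (I). Dohn, Hansen and Klinkby [3] obtained the constant 0.101… for a stricter notion of approximation.

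The best previous bounds are due to Čertík [1]. They hold for both (I) and (W).

| Networks | Source | PPAD-hard below | Polynomial above |
|---|---|---|---|
| all | [1] | 0.25299… | 0.28336… |
| all | **this paper** | **0.27124…** | **0.27124…** |
| writer-solvent | [1] | 0.15767… | 0.17157… |
| writer-solvent | **this paper** | unchanged | **0.16071…** |

Closing these gaps is the first open problem of [1]. That paper also shows that, for (I), its two algorithmic bounds are optimal among algorithms of bounded radius.

### New results

**Theorem 1.** *Let $E^*=0.27124\ldots$ be the unique root in $[0.271,0.2713]$ of*

$$P(x)=x^9-11x^8+43x^7-69x^6+16x^5+84x^4-124x^3+74x^2-20x+2 .$$

*(a) For every rational $0<\varepsilon<E^*$, the problems (I)-$\varepsilon$ and (W)-$\varepsilon$ are PPAD-complete. Hardness holds on non-degenerate networks.*

*(b) For every rational $\varepsilon>E^*$, both problems are solvable in polynomial time on all networks. More precisely, error $E^*+1/N$ can be achieved in time polynomial in $N$ and the size of the network.*

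Since $P$ is monic with integer coefficients, $E^*$ is irrational. So the theorem classifies every positive rational error.

**Theorem 2.** *Let $\tau=1.83928\ldots$ be the real root of $\tau^3=\tau^2+\tau+1$. On writer-solvent networks, (I)-$\varepsilon$ and (W)-$\varepsilon$ are solvable in polynomial time for every rational $\varepsilon>\tau^{-3}=0.16071\ldots$.*

Theorem 2 reduces the width of the writer-solvent gap from about 0.0139 to about 0.0030. We do not close that gap.

### Methods and credit

The algorithm shrinks an interval for each bank until no further progress is possible, as in [1]. The new step replaces every remaining interval by a suitable middle part. We show that the smaller box keeps the invariant of the algorithm, and that shrinking it again ends in a single point.

The reduction is from Pure-Circuit [2]. Its new gadgets reread their original inputs while they amplify a signal. The PURIFY gadget works up to the error at which the middle step of the algorithm becomes possible. This is why the two bounds meet.

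From [1] we take the interval enclosures and their ratio bound, the restoring step of Lemma 8(a), the scaling of banks, and the calibration copies. The number 0.16071… occurs in [1] as the limit of its writer-solvent PURIFY gadget. Building PURIFY from two copies of a one-sided comparator with exchanged inputs also appears in work of Kanellopoulos and Melissourgos [6] on generalized circuits.

We use two results without proof. The first is that (I)-$\varepsilon$ and (W)-$\varepsilon$ lie in PPAD on all networks, for every rational $\varepsilon>0$ [1, Theorem 9.1]. The second is the PPAD-hardness of Pure-Circuit, stated in Section 4.5.

Throughout, $H=1-E$.

## 2. The constant $E^*$

Let $E\in J:=[0.271,0.2713]$, and put

$$F(g)=E+\frac{E^2g}{H(1-g)^2}\qquad(0\le g<1).$$

This function is strictly convex in $g$ and increasing in $E$. Direct evaluation gives:

- for $E=0.271$: $F(0.359)=0.35902\ldots$, $F(0.3591)=0.35907\ldots$, $F(0.6)=0.648\ldots$;
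- for $E=0.2713$: $F(0.36)=0.36007\ldots$, $F(0.3602)=0.36018\ldots$, $F(0.55)=0.545\ldots$.

So for every $E\in J$, the function $F$ has exactly two fixed points $y<z$, and

$$0.359<y<0.3602,\qquad 0.55<z<0.6,\qquad F(g)<g\iff y<g<z. \tag{2}$$

The fixed point $y$ is continuous and increasing in $E$. Define $m$ by the linear equation

$$m=E+\frac{mE}{H(1-y)} . \tag{3}$$

Its solution increases with $E$ and with $y$. At $E=0.271$ we have $y<0.3591$ and $0.645<m<0.646$. At $E=0.2713$ we have $y>0.36$ and $0.6486<m<0.649$. Hence $0.645<m<0.649$ on $J$.

Finally, put

$$G(E,y,m)=E+\frac{E(1-y)}{1-m}+\frac{Ey}{m(1-y)} .$$

On $J\times[0.359,0.3602]\times[0.645,0.649]$, this is strictly increasing in each variable. Indeed, its derivatives in $y$ and $m$ have the signs of $1-m-m(1-y)^2$ and $m^2(1-y)^2-y(1-m)^2$, which are positive there. Also

$$G(0.271,\,0.3591,\,0.646)=0.9966\ldots,\qquad G(0.2713,\,0.36,\,0.6486)=1.0007\ldots .$$

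So, with $y$ and $m$ regarded as functions of $E$, there is a unique $E^*\in J$ such that

$$G=1\ \text{ at }E=E^*,\qquad G<1\ \text{ for }0.271\le E<E^*. \tag{4}$$

This is the description of $E^*$ used in the proofs. The appendix checks that it is the stated root of $P$.

## 3. The algorithm

In this section $E\in(0,1/2)$ is a fixed real algebraic number and $\delta>0$ is rational. We fix $r_i=1$ for $i\in T$, and let $U$ be the set of the other banks.

### 3.1 Comparing intervals

For intervals inside $(0,1)$, write $[l,h]\preceq[l',h']$ if

$$\frac hl\le\frac{h'}{l'}\qquad\text{and}\qquad\frac{1-l}{1-h}\le\frac{1-l'}{1-h'} .$$

This is Blackwell's order on binary experiments. It is transitive, and $I\subseteq I'$ implies $I\preceq I'$.

**Lemma 3.**

*(a) Let $I$ have positive length, and let $f$ be a nondecreasing affine function, with $I$ and $f(I)$ inside $(0,1)$. Then $f(I)\preceq I$ if and only if $f$ maps $[0,1]$ into itself.*

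*(b) Let $K>0$, $E\le l<h$ and $h+E\le\min(1,K(l-E))$. Then $E+1/K<H$ and $[l,h]\preceq[E+1/K,H]$.*

*Proof.* (a) For $I=[l,h]$, this follows from the identities

$$hf(l)-lf(h)=(h-l)f(0),$$
$$(1-l)(1-f(h))-(1-h)(1-f(l))=(h-l)(1-f(1)).$$

(b) Put $\mu=h+E\le1$ and $f(t)=\mu t+(1-\mu)E$. Then $f$ is increasing and maps $[0,1]$ into itself. Moreover,

$$f(E+1/K)=E+\mu/K\le l<h\le h+2E(1-\mu)=f(H).$$

So $E+1/K<H$ and $[l,h]\subseteq f([E+1/K,H])$. Now apply (a). ∎

### 3.2 Enclosures

For $u,v\in(0,1)^U$ and $i\in U$, define $\phi_i(u,v)$ by the following substitutions in (1), for $j,k\in U$:

- in the numerator, replace each factor $r_j$ by $u_j$ and each factor $1-r_k$ by $1-v_k$;
- in the denominator, replace each factor $1-r_k$ by $1-u_k$.

The denominator is either always positive or identically zero. In the second case $\phi_i\equiv1$. We have $\Phi_i(r)=\phi_i(r,r)$, and $\phi_i$ is nondecreasing in $u$ and nonincreasing in $v$.

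Put $\mathcal K(a,b,c)=abc$ for general networks, and $\mathcal K(a,b,c)=\max(a,c)$ for writer-solvent networks. Suppose that $a,b,c\ge1$ and that, in every coordinate,

$$u'\le au,\qquad 1-u\le b(1-u'),\qquad 1-v'\le c(1-v).$$

Then

$$\phi_i(u',v')\le\mathcal K(a,b,c)\,\phi_i(u,v). \tag{5}$$

Indeed, each term of the numerator grows by a factor of at most $ac$, and each term of the denominator shrinks by a factor of at most $b$. In a writer-solvent network, the denominator is constant and the numerator contains no product of two variables.

A *box* is a product $B=\prod_{i\in U}[l_i,h_i]\subseteq[E,H]^U$. Put

$$\lambda_i=\phi_i(l,h),\qquad\mu_i=\phi_i(h,l).$$

When the box shrinks, $\lambda_i$ does not decrease and $\mu_i$ does not increase. We use three notions.

- $B$ is a *trap* if $l_i\le\lambda_i+E+\delta$ and $h_i\ge\mu_i-E-\delta$ for all $i$.
- $B$ is *tight* if $l_i>\lambda_i+E$ and $h_i<\mu_i-E$ for all $i$ with $l_i<h_i$.
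- The *level* of $B$ is the largest $g\in[E,H]$ such that $[l_i,h_i]\preceq[g,H]$ for all $i$.

The box $[E,H]^U$ is a trap. A trap that is a single point solves (I)-$(E+\delta)$.

**Lemma 4.** *Inside any trap, a tight trap can be found with at most $|U|\lceil1/\delta\rceil$ endpoint updates.*

*Proof.* While the box is not tight, choose an index $i$ that violates tightness. If $l_i\le\lambda_i+E$, replace $l_i$ by $\min(l_i+\delta,h_i)$. Otherwise $h_i\ge\mu_i-E$, and we replace $h_i$ by $\max(h_i-\delta,l_i)$.

The new box satisfies the trap inequalities with the old $\lambda,\mu$, and hence with the new ones. Each update shortens an interval by $\delta$ or makes it a point. ∎

For $g\in[E,H]$ put

$$F_{\mathcal K}(g)=E+1\Big/\mathcal K\Bigl(\frac Hg,\frac{1-g}E,\frac{1-g}E\Bigr).$$

For general networks, $F_{\mathcal K}=F$. For writer-solvent networks, $F_{\mathcal K}(g)=E+E/(1-g)$, because $g(1-g)\ge EH$.

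**Lemma 5.** *If a tight box is not a point, its level $g$ satisfies $F_{\mathcal K}(g)<g$.*

*Proof.* Let $K=\mathcal K(H/g,(1-g)/E,(1-g)/E)$. By (5), $\mu_i\le K\lambda_i$. So every $i$ with $l_i<h_i$ satisfies

$$h_i+E<\mu_i\le K\lambda_i<K(l_i-E).$$

There are finitely many such $i$, so some $K'<K$ satisfies $h_i+E\le K'(l_i-E)$ for all of them. Lemma 3(b) gives $g\ge E+1/K'>F_{\mathcal K}(g)$. ∎

### 3.3 Passing to the middle

**Proposition 6.** *Let $y,m$ be fixed real algebraic numbers with $E\le y<m<H$, and put*

$$K_1=\mathcal K\Bigl(\frac my,\frac{1-y}{1-m},\frac{1-m}E\Bigr),\qquad K_2=\mathcal K\Bigl(\frac Hm,\frac{1-m}E,\frac{1-y}{1-m}\Bigr).$$

*Assume that:*

1. *$F_{\mathcal K}(g)\ge g$ for all $g\in[E,y]\cup[m,H]$;*
2. *$E+1/K_1\le H$ and $[E+1/K_1,H]\preceq[y,m]$;*
3. *$E+1/K_2=m$.*

*Then (I)-$(E+1/N)$ can be solved in time polynomial in $N$ and the size of the network.*

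*Proof.* Take $\delta=1/(2N)$.

**Step 1: tighten.** Apply Lemma 4 to $[E,H]^U$, obtaining a tight trap $B=\prod[l_i,h_i]$. If $B$ is a point, we have a solution. Otherwise its level exceeds $y$, by Lemma 5 and assumption 1. Thus $[l_i,h_i]\preceq[y,H]$ for all $i$.

**Step 2: take the middle.** Define

$$l_i'=\min\{t\in[l_i,h_i]:[t,h_i]\preceq[m,H]\},$$
$$h_i'=\max\{t\in[l_i,h_i]:[l_i,t]\preceq[y,m]\}.$$

We first check that $l_i'\le h_i'$. Let $f$ be the affine function with $f(y)=l_i$ and $f(H)=h_i$. By Lemma 3(a), it maps $[0,1]$ into itself. By the same lemma, $[l_i,f(m)]\preceq[y,m]$ and $[f(m),h_i]\preceq[m,H]$. So $l_i'\le f(m)\le h_i'$.

We claim that $B'=\prod[l_i',h_i']$ is a trap. Write $\lambda_i'=\phi_i(l',h')$ and $\mu_i'=\phi_i(h',l')$. For every $j$ we have $[l_j,h_j']\preceq[y,m]$ and $[l_j',h_j]\preceq[m,H]$. Apply (5) first to $(u,v,u',v')=(l,h,h',l')$, and then to $(l',h',h,l)$. This gives

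$$\mu_i'\le K_1\lambda_i,\qquad \mu_i\le K_2\lambda_i'. \tag{6}$$

*Upper endpoints.* If $h_i'=h_i$, the trap inequality is inherited from $B$. Otherwise $l_i<h_i$, so tightness gives $\lambda_i<l_i-E$. Suppose that $t:=\mu_i'-E>h_i'$. By (6),

$$t+E\le\min(1,K_1(l_i-E)).$$

Lemma 3(b) and assumption 2 give $[l_i,t]\preceq[y,m]$. Then $\min(t,h_i)>h_i'$ contradicts the definition of $h_i'$. So $h_i'\ge\mu_i'-E$.

*Lower endpoints.* If $l_i'=l_i$, the trap inequality is inherited from $B$. Otherwise tightness gives $h_i+E<\mu_i$. Suppose that $t:=\lambda_i'+E<l_i'$. By (6),

$$h_i+E\le\min(1,K_2(t-E)).$$

Lemma 3(b) and assumption 3 give $[t,h_i]\preceq[m,H]$. Then $\max(t,l_i)<l_i'$ contradicts the definition of $l_i'$. So $l_i'\le\lambda_i'+E$, and the claim is proved.

**Step 3: tighten again.** Apply Lemma 4 to $B'$. The $i$-th interval of the resulting tight trap lies in $[l_i',h_i]\preceq[m,H]$. So this trap has level at least $m$. By Lemma 5 and assumption 1, it is a point. That point solves (I)-$(E+\delta)$.

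**Running time.** There are $O(|U|N)$ updates. All numbers lie in the fixed real number field $\mathbb Q(E,y,m)$, where arithmetic and comparisons take polynomial time. Steps 1 and 3 only add multiples of $\delta$ to endpoints or copy endpoints. In Step 2, each new endpoint is the minimum or maximum of three fixed affine functions of $l_i,h_i$. So all numbers have polynomial encoding length.

Finally, we round the point to a rational point of $[E,H]^U$. By (5), moving each coordinate by at most $\eta$ inside this cube changes each $\Phi_i$ by at most $(1+\eta/E)^3-1$. Taking $\eta$ to be a small constant multiple of $\delta$ keeps the total error at most $E+2\delta$. ∎

**Proof of Theorem 1(b).** Take $E=E^*$, with $y,m$ as in Section 2. These numbers are algebraic by the appendix. Assumption 1 follows from (2), since $m>0.6>z$. We have

$$K_1=\frac{m(1-y)}{yE},\qquad K_2=\frac{H(1-y)}{mE},$$

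so assumption 3 is (3).

Put $g=E+1/K_1$. The equation $G=1$ says exactly that

$$\frac{1-g}{E}=\frac{1-y}{1-m}.$$

The bounds of Section 2 give $0.5<g<0.51$, and hence $H/g<1.5<m/y$. So assumption 2 holds, and Proposition 6 applies. Every solution of (I) also solves (W). ∎

**Proof of Theorem 2.** Take $E=\tau^{-3}$. Since $\tau^{-1}+\tau^{-2}+\tau^{-3}=1$, we may put

$$y=1-\tau^{-1}=E+\tau^{-2}=0.456\ldots,\qquad m=1-\tau^{-2}=E+\tau^{-1}=0.704\ldots .$$

Both are fixed points of the convex function $E+E/(1-g)$, which gives assumption 1. Also

$$\frac Hm<\frac my<\tau=\frac{1-y}{1-m}=\frac{1-m}E .$$

Hence $K_1=K_2=\tau$ and $[m,H]\preceq[y,m]$. Since $E+1/\tau=m$, assumptions 2 and 3 hold. ∎

## 4. Hardness

Fix a rational $E$ with $0.271\le E<E^*$, and let $y,z,m$ be as in Section 2. Write $x_k=1-r_k$. All gadgets below depend only on $E$. For a polynomial reduction it therefore suffices to prove that they exist.

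### 4.1 Gadgets, rails and gains

A *gadget* has input banks and a finite ordered list of new banks. Some inputs may be declared *writers*. Each new bank $b$ comes with three data:

- an *asset form* $A_b$, which is a nonnegative rational combination of terms $x_k$ and $r_jx_k$;
- a *liability form* $L_b$, which is a nonnegative rational combination of $1$ and terms $x_k$;
- a rational number $\xi_b>0$.

Here $k$ is an input or an earlier new bank, and $j\ne k$ is a writer input or an earlier new bank.

An assignment of values in $[0,1]$ is *feasible* if every new bank satisfies

$$A_b\ge L_b+\xi_b\ \Rightarrow\ r_b\ge H,\qquad\qquad L_b>0\ \Rightarrow\ r_b\le E+A_b/L_b. \tag{7}$$

Section 4.5 realizes these constraints by contracts. All input values extend to a feasible assignment, by taking $r_b=\min(1,A_b/(L_b+\xi_b))$.

Gadgets with the same inputs can be placed side by side and then extended. So, once the inputs are fixed, "there is a bank" will mean that there is one in some gadget with these inputs.

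A *condition* is a nonempty set of input values. A statement holds *on* a condition $X$ if it holds in every feasible assignment whose inputs lie in $X$. Let $X,Y$ be conditions.

- A *$g$-rail for $(X,Y)$* is a new bank or writer input $b$ with $r_b\le g$ on $X$ and $r_b\ge H$ on $Y$.
- $\gamma(X,Y)$ is the infimum of the $g\in[E,1)$ for which there is such a rail. It is $1$ if there is none.
- $X$ and $Y$ are *separated* if $\gamma(X,Y)\le y$ and $\gamma(Y,X)\le y$. This relation is symmetric and passes to nonempty subsets.
- A nonnegative expression has *gain $K>0$ for $(X,Y)$* if, for some $a>0$, it is at most $a$ on $X$ and at least $Ka$ on $Y$.

Gains multiply under products. If $b$ is a $g$-rail for $(X,Y)$, then $r_b$ has gain $H/g$ for $(X,Y)$, and $x_b$ has gain $(1-g)/E$ for $(Y,X)$.

In every product $r_jx_k$ formed below, there is a condition on which one of $r_j,r_k$ is less than $H$ and the other is at least $H$. So the requirement $j\ne k$ is always met.

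**Lemma 7.** *Let $A$ be an asset form and $L$ a liability form.*

*(a) Suppose that $A\ge a$ and $L\le\ell$ on $Y$, where $a,\ell>0$. For every rational $c>\ell/a$, there is a new bank $b$ with $r_b\ge H$ on $Y$, and with $r_b\le E+cA/L$ whenever $L>0$.*

*(b) If $A$ has gain $K$ for $(X,Y)$ and $L$ has gain $K'$ for $(Y,X)$, then $\gamma(X,Y)\le E+1/(KK')$.*

*Proof.* For (a), take $A_b=cA$, $L_b=L$ and a rational $0<\xi_b\le ca-\ell$. For (b), choose $a,\ell$ so that also $A\le a/K$ and $L\ge K'\ell$ on $X$. Then let $c$ decrease to $\ell/a$. ∎

### 4.2 Amplification

For $c,\beta>0$ put

$$q_c(\beta)=E(1+\beta)+\frac1{c\beta}.$$

This is convex in $\beta$, decreasing in $c$ and increasing in $E$. Evaluation at $E=0.2713$ gives

$$q_{2.2}(1)<0.998,\qquad q_{2.2}(1.67)<0.997,\qquad q_{2.385}(1.85)<0.9999. \tag{8}$$

Note also that $1-1.67E<0.55$.

**Lemma 8.**

*(a) If $\gamma(X,Y)\le0.55$ and $\gamma(Y,X)\le0.55$, then $X$ and $Y$ are separated.*

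*(b) If some asset form has gain $2.2$ for $(X,Y)$, then $\gamma(X,Y)<1-1.67E$. If it has gain $2.385$, then $\gamma(X,Y)<1-1.85E$.*

*(c) If an input $u$, writer or not, has $r_u\le0.4$ on $X$ and $r_u\ge H$ on $Y$, then $X$ and $Y$ are separated.*

*Proof.* (a) Let $g$ be the larger of the two numbers. For $g'\in(g,H)$, take $g'$-rails $p$ for $(X,Y)$ and $n$ for $(Y,X)$. Lemma 7(b), with $A=r_px_n$ and $L=x_p$, gives $\gamma(X,Y)\le F(g')$. Symmetrically, $\gamma(Y,X)\le F(g')$. Hence $g\le F(g)$. Since $g<z$, (2) gives $g\le y$.

(b) Let $c$ be the gain, and put $g=\gamma(X,Y)$ and $\beta=\max(1,(1-g)/E)$. Apply Lemma 7(b) with $L=1$, or with $L=x_p$ for rails $p$ whose bounds tend to $g$. We obtain

$$1-E\beta\le g\le E+\frac1{c\beta}.$$

Thus $q_c(\beta)\ge1$. By (8) and convexity, $\beta>1.67$ if $c=2.2$, and $\beta>1.85$ if $c=2.385$. In both cases $g=1-E\beta$.

(c) The form $x_u$ has gain $0.6/E>2.2$ for $(Y,X)$. By (b), there is a $(1-1.67E)$-rail $n$ for $(Y,X)$. Lemma 7(b), with $A=x_n$ and $L=x_u$, gives

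$$\gamma(X,Y)\le E+\frac1{1.67\cdot2.2}<0.55 .$$

Now apply (a). ∎

### 4.3 Unions of conditions

**Lemma 9.** *If $X_1$ and $X_2$ are each separated from $Y$, then so is $X=X_1\cup X_2$.*

*Proof.* Put $\bar y=0.3602>y$. For $i=1,2$, take $\bar y$-rails $p_i$ for $(X_i,Y)$ and $n_i$ for $(Y,X_i)$.

**A rail for $(Y,X)$.** The form $r_{n_1}x_{p_1}+r_{n_2}x_{p_2}$ is at most $2\bar yE$ on $Y$, and at least $H(1-\bar y)$ on $X$. Its gain for $(Y,X)$ is at least

$$\frac{0.7287\cdot0.6398}{2\cdot0.3602\cdot0.2713}>2.385 .$$

By Lemma 8(b), there is a $(1-1.85E)$-rail $n$ for $(Y,X)$. So $\gamma(Y,X)<0.55$, and

$$x_n\le E\ \text{ on }X,\qquad x_n\ge1.85E\ \text{ on }Y.$$

**Five asymmetric steps.** Say that a liability form *attains* $(s_1,s_2)$ if it is at most $E$ on $Y$, at least $s_1$ on $X_1$, and at least $s_2$ on $X_2$.

Suppose that $L$ attains $(s_1,s_2)$, with $s_1,s_2>0$. The form $A=r_{p_1}x_n$ is at least $1.85EH$ on $Y$, at most $\bar yE$ on $X_1$, and at most $E$ on $X_2$. Apply Lemma 7(a) with $c=0.7418>1/(1.85H)$. Since $c\bar yE<0.0725$ and $cE<0.2013$, we get a new bank $b$ such that $x_b$ attains

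$$\Bigl(0.7287-\frac{0.0725}{s_1},\ \ 0.7287-\frac{0.2013}{s_2}\Bigr). \tag{9}$$

The same construction works with the indices 1 and 2 exchanged. So if a pair and its reversal are both attained, then so are the pair (9) and its reversal.

Since $0.239+0.400<1-\bar y$, convex combinations of $x_{p_1}$ and $x_{p_2}$ attain $(0.239,0.400)$ and its reversal. We apply (9) five times, reversing the pair between steps.

| $(s_1,s_2)$ | The pair (9), rounded down |
|---|---|
| (0.239, 0.400) | (0.425, 0.225) |
| (0.225, 0.425) | (0.406, 0.255) |
| (0.255, 0.406) | (0.444, 0.232) |
| (0.232, 0.444) | (0.416, 0.275) |
| (0.275, 0.416) | (0.465, 0.244) |

So there are new banks $b,b'$ such that $x_b$ attains $(0.465,0.244)$ and $x_{b'}$ attains $(0.244,0.465)$. The average $\rho=(r_b+r_{b'})/2$ is at most $0.65$ on $X$ and at least $H$ on $Y$.

**A rail for $(X,Y)$.** Put $f(g)=E+0.2013\,g/(1-g)$. This function is convex, with $f(0.55)<0.52$ and $f(0.65)<0.646$. So $f(g)<g$ on $[0.55,0.65]$.

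Apply Lemma 7(b) with $A=\rho\,x_n$ and $L=(x_b+x_{b'})/2$. Since $E/(1.85H)<0.2013$, it gives $\gamma(X,Y)\le f(0.65)<0.65$.

Now let $g=\gamma(X,Y)$. Apply the same lemma with $A=r_px_n$ and $L=x_p$, for rails $p$ for $(X,Y)$ whose bounds tend to $g$. It gives $g\le f(g)$. Hence $g<0.55$, and Lemma 8(a) finishes the proof. ∎

### 4.4 A one-sided comparator

In this subsection the inputs are two writers $p,n$. For $\delta>0$ put

$$X_\delta=\{r_p\le y+\delta,\ r_n\ge H\},\qquad Y_{t,\delta}=\{r_p\ge t-\delta,\ r_n\le t+\delta\}.$$

The next lemma is the only place where we use $E<E^*$, rather than just $E\in J$.

**Lemma 10.** *For every $t\in[0.4,H]$ there is $\delta>0$ such that $X_\delta$ and $Y_{t,\delta}$ are separated.*

*Proof.* Write $X=X_\delta$ and $Y=Y_{t,\delta}$. Both conditions shrink as $\delta$ decreases, so the limits

$$g=\lim_{\delta\downarrow0}\gamma(X,Y),\qquad h=\lim_{\delta\downarrow0}\gamma(Y,X)$$

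exist. The input $n$ is a $(t+\delta)$-rail for $(Y,X)$, so $E\le h\le t$. Put

$$\beta=\max\Bigl(\frac{1-y}{1-t},\frac{1-g}E\Bigr)>1,\qquad c=\frac{t(1-h)}{yE}.$$

For small $\delta$, let $j$ be a rail for $(Y,X)$ with bound close to $h$. If $\beta=(1-y)/(1-t)$, let $k=p$. Otherwise $g<H$, and we let $k$ be a rail for $(X,Y)$ with bound close to $g$. As $\delta\downarrow0$, the following gains can be approached arbitrarily closely:

- for $(X,Y)$: gain $t/y$ for $r_p$, and gain $(1-h)/E$ for $x_j$;
- for $(Y,X)$: gain $H/h$ for $r_j$, and gain $\beta$ for $x_k$.

Apply Lemma 7(b) with $(A,L)=(r_px_j,\,x_k)$. Apply it also in the other direction, with $(A,L)=(r_jx_k,\,x_j)$. In the limit we get

$$1-E\beta\le g\le E+\frac1{c\beta}, \tag{10}$$

$$h\le E+\frac{hE}{H(1-h)\beta}. \tag{11}$$

**Case 1: $h<0.55$.** Since $t\ge\max(0.4,h)$, we have $t(1-h)\ge0.24$. Hence $c>2.2$. For small $\delta$, the asset form $r_px_j$ therefore has gain $2.2$ for $(X,Y)$, and Lemma 8(b) gives $\gamma(X,Y)<0.55$. Also $\gamma(Y,X)<0.55$ for small $\delta$. By Lemma 8(a), the conditions are separated.

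**Case 2: $h\ge0.55$.** We derive a contradiction. Since $h\le t$, we have $(1-h)\beta\ge1-y$. So (11) gives

$$h\le E+\frac{hE}{H(1-y)},$$

and hence $h\le m$ by (3).

The function $(h-E)(1-h)/h$ is decreasing for $h\ge\sqrt E$, and $\sqrt E<0.55$. So (11) and (3) give

$$\frac{E}{H\beta}\ge\frac{(h-E)(1-h)}h\ge\frac{(m-E)(1-m)}m=\frac{E(1-m)}{H(1-y)} .$$

Thus $1<\beta\le\beta^*$, where $\beta^*=(1-y)/(1-m)$.

Next, $t\ge h$ and $1/2<h\le m$ imply

$$c\ge c^*:=\frac{m(1-m)}{yE}>\frac{0.649\cdot0.351}{0.3602\cdot0.2713}>2.2 .$$

By (10), $q_{c^*}(\beta)\ge q_c(\beta)\ge1$. On the other hand, $q_{c^*}(1)<1$ by (8), and by (4)

$$q_{c^*}(\beta^*)=E+\frac{E(1-y)}{1-m}+\frac{Ey}{m(1-y)}=G<1 .$$

This contradicts the convexity of $q_{c^*}$ on $[1,\beta^*]$. ∎

**Lemma 11.** *For some $\delta>0$ with $y+\delta\le0.4$, the condition $X_\delta$ is separated from $Z=\{r_p\ge r_n\}$.*

*Proof.* For each $t\in[0.4,H]$, take $\delta_t$ from Lemma 10. Finitely many of the intervals $(t-\delta_t,t+\delta_t)$ cover $[0.4,H]$. Let $\delta>0$ be smaller than these finitely many $\delta_t$, and smaller than $0.4-y$.

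Then $X_\delta$ is separated from each of the chosen $Y_{t,\delta_t}$. By Lemma 8(c), it is also separated from $\{r_n\le0.4\}$ and from $\{r_p\ge H\}$.

These finitely many conditions cover $Z$. Indeed, a point of $Z$ outside the last two has $0.4<r_n\le r_p<H$. It lies in $Y_{t,\delta_t}$ for any chosen $t$ with $|r_n-t|<\delta_t$. Now apply Lemma 9 repeatedly. ∎

### 4.5 Proof of Theorem 1(a)

An instance of Pure-Circuit consists of nodes and gates. The three nodes of a gate are distinct, and every node is the output of exactly one gate. A solution assigns a value in $\{0,1,\bot\}$ to each node, subject to the following constraints.

- **NAND$(u,v;w)$:** if $u=v=1$ then $w=0$. If $u=0$ or $v=0$ then $w=1$.
- **PURIFY$(u;v,w)$:** at least one of $v,w$ lies in $\{0,1\}$. If $u\in\{0,1\}$ then $v=w=u$.

Finding a solution is PPAD-complete [2, Theorem 2.1 and Corollary 2.2].

We represent each node by one bank. We decode its recovery $r$ as $0$ if $r\le0.4$, as $1$ if $r\ge H$, and as $\bot$ otherwise. The two gate gadgets have no writer inputs.

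**The NAND gadget.** The inputs are $u,v$. Put

$$X_1=\{r_u\le0.4\},\qquad X_2=\{r_v\le0.4\},\qquad Y=\{r_u\ge H,\ r_v\ge H\}.$$

By Lemmas 8(c) and 9, $X_1\cup X_2$ is separated from $Y$. Take as output a $0.4$-rail for $(Y,X_1\cup X_2)$. It satisfies the NAND constraint.

**The PURIFY gadget.** The input is $u$. Let $\delta$ be as in Lemma 11. By Lemma 8(c), there are new banks $p,n$ such that

$$r_u\le0.4\ \Rightarrow\ (r_p,r_n)\in X_\delta,\qquad r_u\ge H\ \Rightarrow\ (r_n,r_p)\in X_\delta .$$

Using Lemma 11, attach two further gadgets:

- one with inputs $(p,n)$ that contains a $0.4$-rail $v$ for $(X_\delta,Z)$;
- one with inputs $(n,p)$, in this order, that contains a $0.4$-rail $w$ for $(Z,X_\delta)$.

These rails are new banks of their gadgets, because $Z$ contains $(0,0)$ and $(1,1)$.

If $r_p\ge r_n$, then $v$ decodes to $1$. If $r_n\ge r_p$, then $w$ decodes to $0$. So at least one output always lies in $\{0,1\}$.

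If $u$ decodes to $0$, then $(r_p,r_n)\in X_\delta$ and $r_n\ge r_p$, so both outputs decode to $0$. If $u$ decodes to $1$, then $(r_n,r_p)\in X_\delta$ and $r_p\ge r_n$, so both decode to $1$.

**Realization by contracts.** Take one gadget for each gate. Identify its inputs with the output banks of the gadgets that produce the corresponding nodes. Add a source $s$ and a sink $o$.

Each new bank $b$ has no external assets. It gets a positive rational scale $S_b$ and the following contracts.

| Datum of $b$ | Contract |
|---|---|
| term $c\,x_k$ of $A_b$ | CDS with writer $s$, holder $b$, reference $k$, notional $cS_b$ |
| term $c\,r_jx_k$ of $A_b$ | CDS with writer $j$, holder $b$, reference $k$, notional $cS_b$ |
| term $c\,x_k$ of $L_b$ | CDS with writer $b$, holder $o$, reference $k$, notional $cS_b$ |
| constant term $c_0\ge0$ of $L_b$ | debt of $(c_0+\xi_b/2)S_b$ from $b$ to $o$ |

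A bank $b$ may also write CDSs of the second kind. Their holders are later banks of its own gadget, since the gate gadgets have no writer inputs. Choose the scales within each gadget in reverse order, so that these CDSs have total notional at most $\xi_bS_b/2$. The scales then depend only on $E$.

Give $o$ external assets $1$. Give $s$ external assets equal to one plus the total notional it writes, so that $s\in T$. Every CDS has three distinct parties. The network is non-degenerate and is built in polynomial time.

In a solution of (I)-$E$ we have $r_s=1$. So bank $b$ has assets $S_bA_b$, and its liabilities lie between $S_b(L_b+\xi_b/2)$ and $S_b(L_b+\xi_b)$. Together with $|r_b-\Phi_b(r)|\le E$, this gives (7). Hence the decoded values solve the Pure-Circuit instance, and (I)-$E$ is PPAD-hard.

**From (I) to (W).** We use the calibration copies of [1, Theorem 4.3]. Given a rational $0<\varepsilon<E^*$, choose the rational $E$ above so that $\varepsilon<E$. Fix a finite set $\Theta$ of positive rationals such that every $\sigma\in[1-\varepsilon,1]$ satisfies $|\sigma/\theta-1|\le E-\varepsilon$ for some $\theta\in\Theta$.

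Make one copy of the network for each $\theta\in\Theta$, with all copies sharing $s$ and $o$. In copy $\theta$, divide the notionals written by $s$ by $\theta$. Raise $e_s$ so that $s$ stays in $T$.

In a solution of (W)-$\varepsilon$ we have $r_s\ge1-\varepsilon$. Select a copy with $|r_s/\theta-1|\le E-\varepsilon$, and compare it with the original network at the same recoveries, but with $r_s=1$. Each new bank has the same liabilities in both. Its assets in the copy are its original assets multiplied by a number within $E-\varepsilon$ of $1$. So the two values of its clearing map differ by at most $E-\varepsilon$.

The selected copy, with $r_s$ and $r_o$ reset to $1$, therefore solves (I)-$E$ on the original network. Thus (W)-$\varepsilon$ is PPAD-hard on non-degenerate networks, and so is (I)-$\varepsilon$. Membership in PPAD is [1, Theorem 9.1]. ∎

## Appendix. The polynomial for $E^*$

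Let $E=E^*$ be defined by (4), and put $w=H(1-y)$. The equation $F(y)=y$ becomes

$$w^3-H^2w^2-E^2Hw+E^2H^2=0. \tag{12}$$

Equation (3) becomes $m=Ew/(w-E)$. Using (12), the equation $G=1$ becomes

$$(w-E)\bigl[(H^2-w)(Hw-E)+E^3w\bigr]-E^2H^2(Hw-E)=0 .$$

Add $H$ times (12) and divide by $E$. This gives

$$(2-E+E^2)\,w^2-(2-2E-E^2+4E^3-E^4)\,w+2EH^2=0. \tag{13}$$

The resultant of (12) and (13) with respect to $w$ is $-2E^5H^2P(E)$. So $P(E^*)=0$.

We have $P'(0.27124)=-0.58\ldots$ and $|P''|<500$ on $J$, so $P$ is strictly decreasing on $J$. Finally, $P(0.27124)>0>P(0.27125)$. Hence $E^*$ is the unique root of $P$ in $J$, and $E^*=0.27124\ldots$.
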